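# Configurational entropy of a three-dimensional quasicrystal: layer-insertion method

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce an exact method for constructing random canonical-cell tilings of the icosahedral phase, and use it to prove that their entropy survives in the thermodynamic limit. The method has two parts. A discrete convex function on the cubic lattice defines a tiling, and layers of cells can be inserted into any tiling along any three-fold linkage. We show that the entropy density at exactly zero phason strain is at least $16\ln2/(1215\sqrt5\,b^3)$, where $b$ is the length of the two-fold linkage. The entropy is positive at every sufficiently small strain, and is a Lipschitz function of the strain there. We also show that the transfer-matrix entropies of the towers defined by Newman and Henley do not tend to zero. No numerical computation is used.

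## I. Introduction

A quasicrystal has sharp Bragg peaks with a symmetry that no periodic lattice can have. In the random-tiling scenario [1] this state is stabilized by entropy: the same atomic clusters can be packed in exponentially many ways at nearly the same energy. For rhombus and rhombohedron tilings the entropy is visibly extensive, because the tiles admit simple local flips. For the square-triangle tiling it has been obtained by Bethe ansatz [2]. For the three-dimensional tiling best suited to real cluster packings, the canonical-cell tiling, much less is known.

### A. Entropy and phason strain

The departure of a tiling from icosahedral symmetry is measured by its phason strain $E$. Random-tiling theory expands the entropy density $S(E)$ about $E=0$ and identifies the quadratic coefficients with two elastic constants $K_1$ and $K_2$. This presupposes that tilings exist at all small strains, that $S$ is continuous there, and that $S(0)>0$. We prove these three statements for the canonical-cell tiling.

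### B. Random canonical-cell tilings

In Henley's model [3], nodes are joined by linkages of length $b$ along two-fold axes and of length $c=b\sqrt3/2$ along three-fold axes. The linkages bound four cells, which fill space face to face: the tetrahedra $A$ and $C$, the rectangular pyramid $B$, and the triangular prism $D$. Two pyramids with a common base form an octahedron, which can be halved in three ways without moving a node. We count sets of nodes, so this trivial freedom contributes nothing.

Newman and Henley [4] computed the entropy density $S_n$ of towers with a periodic square base of side $\tau^nb$, where $\tau=(1+\sqrt5)/2$. In units with $b=2.7528$, they found $0.0292$, $0.0103$ and $0.0060$ for $n=1,2,3$. They extrapolated to $0.0041\pm0.0007$, but remarked that these data could not exclude a limit of zero. (The remark carries a footnote, missing from the text available to us, which may concern a lower bound. We therefore claim no priority for the bare existence of a local rearrangement.)

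Fujita [5] later constructed quasiperiodic canonical-cell tilings by a deterministic substitution, and the subject is reviewed in Ref. [6]. We know of no previous proof that the entropy is positive at zero strain. Our results are as follows.

(i) At zero phason strain, counting only tilings whose phason coordinate is bounded,
$$S(0)\ \ge\ \frac{16\ln 2}{1215\sqrt5}\,b^{-3}.\tag{1}$$
In the units of Ref. [4] this exceeds $1.95\times10^{-4}$.

(ii) There is a constant $C$ such that, for all sufficiently small $E$ and $E'$, we have $S(E)>0$ and
$$|\ln S(E)-\ln S(E')|\le C\,\|E-E'\|.\tag{2}$$

(iii) The tower entropies $S_n$ are bounded below by a positive constant for $n=41,71,101,\ldots$. In particular, $S_n$ does not tend to zero.

Several ingredients have precedents. The use of convex functions is modeled on the two-dimensional correspondence between hives, puzzles and square-triangle tilings [7,8]. The functions themselves are the L$^\natural$-convex functions of Murota [9], and we treat their gradients by Minty's method [10]. Layer insertion is in the spirit of de Bruijn's grids [11]. Layers of $B$ and $C$ cells in a crystal of $A$ cells, crossing along columns of $D$ cells, have been described as defects of a real alloy [12]. Our point is that such layers can be inserted into every canonical-cell tiling.

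### C. Outline of the paper

Section II describes tilings as surfaces in six dimensions and defines the entropy. Section III develops the two constructions. Section IV applies them to prove (i)–(iii), and Section V gives our conclusions. The correspondence between tilings and surfaces is proved in the Appendix.

## II. Phason geometry of canonical-cell tilings

### A. Six-dimensional coordinates

We set $b=1$. Let $V$ be the four-dimensional space spanned by $e_1,\ldots,e_5$ with the single relation $\sum e_i=0$. Let $\Gamma\subset\Lambda^2V$ be the lattice generated by the bivectors $c_{ij}=e_i\wedge e_j$. We write
$$\xi=(x;y)=x_1c_{23}+x_2c_{31}+x_3c_{12}+y_1c_{14}+y_2c_{24}+y_3c_{34},$$
so that $\Gamma=\mathbb Z^6$. With $s=(1,1,1)$, the real-space position $r$ of $\xi$ is defined by
$$2r=\tfrac{\sqrt5}{2}\,[(s\cdot x)s-x]-\tfrac12\,x\times s+(s\cdot y)s-2y.\tag{3}$$
The phason coordinate $h$ is given by the same formula with $\sqrt5$ replaced by $-\sqrt5$. The perp-space coordinate of Ref. [4] is $-\tau^{-3}h$.

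**Table I.** The three-fold linkages. The other six follow by cyclic permutation of the labels 1, 2, 3 and of the components.

| $v$ | $(x;y)$ | $2r(v)$ | $\phi_v(\xi)$ |
|---|---|---|---|
| $c_{23}$ | $(1,0,0;0,0,0)$ | $(0,\tau,\tau^{-1})$ | $y_1$ |
| $c_{14}$ | $(0,0,0;1,0,0)$ | $(-1,1,1)$ | $x_1$ |
| $c_{51}$ | $(0,-1,1;1,0,0)$ | $(0,\tau,-\tau^{-1})$ | $x_1-y_2+y_3$ |
| $c_{45}$ | $(0,0,0;1,1,1)$ | $(1,1,1)$ | $x_1+x_2+x_3$ |

Table I shows that the $c_{ij}$ are the twenty $c$ linkages. For distinct labels,
$$|r(c_{ij})|^2=\tfrac34,\quad r(c_{ij})\cdot r(c_{ik})=-\tfrac14,\quad r(c_{ij})\cdot r(c_{kl})=\tfrac{\sqrt5}4\,\mathrm{sgn}(ijklm).\tag{4}$$
Even permutations of the labels therefore act as the icosahedral rotations. The thirty $b$ linkages are the vectors $c_{ij}+c_{ik}$.

The wedge product defines a symmetric form, which is integral on $\Gamma$:
$$\langle\xi,\xi'\rangle\equiv x\cdot y'+y\cdot x'=\tfrac2{\sqrt5}\,(r\cdot r'-h\cdot h').\tag{5}$$
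We write $\phi_v(\xi)=\langle\xi,v\rangle$. Every linkage is null for this form.

### B. Tilings as surfaces

By the classical Klein correspondence, the null three-dimensional subspaces of $\Lambda^2V$ are of two kinds: $p\wedge V$ for a nonzero vector $p$, and $\Lambda^2\pi$ for a hyperplane $\pi\subset V$. By (5), each is the graph of an isometry $r\mapsto h$. We single out twenty-five *cell spaces*,
$$A_i=e_i\wedge V,\qquad D_{ij}=(e_i+e_j)\wedge V,\qquad R_{ijk}=\Lambda^2\pi_{ijk},$$
where $\pi_{ijk}$ is spanned by $e_i,e_j,e_k$. A translate of a cell space by a vector of $\Gamma$ will be called a *flat*.

The basis of our method is the following characterization, proved in the Appendix.

*The graph $\Sigma$ of a continuous function $h(r)$ on $\mathbb R^3$ is the lift of a canonical-cell tiling if and only if it is contained in the union of the flats. The nodes are then the points of $\Sigma\cap\Gamma$.*

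We call such a graph a *surface*. Since $h(r)$ is continuous and is an isometry on each cell, any two points of a surface satisfy
$$|\Delta h|\le|\Delta r|,\qquad\text{equivalently}\qquad\langle\Delta\xi,\Delta\xi\rangle\ge0.\tag{6}$$

### C. Definition of the entropy

Fix a $3\times3$ matrix $E$ and a width $w$, and consider surfaces on which $|h-Er-h_0|\le w$. For a bounded region $U$, count the node sets that these surfaces produce in $U$. Let $Z_w(U)$ be the largest such count over all $h_0$ and all translates of $U$.

The function $\ln Z_w$ is monotone, subadditive and translation invariant. Covering a large parallelepiped by copies of a smaller one shows that $\ln Z_w(LU)/|LU|$ has a limit as $L\to\infty$, and that this limit is the same for every parallelepiped $U$. We define $S(E)$ as the supremum of the limit over $w$. It is bounded above, because a tiling can be specified cell by cell with boundedly many choices at each step.

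This definition is restrictive. A lower bound on it also holds for free-boundary ensembles that permit unbounded phason fluctuations.

## III. Layer-insertion approach

### A. Insertion of layers

Let $v$ be a linkage and put $\phi=\phi_v$. We call $v$ *compatible* with a cell space $W$ if $v\in W$, or if $\phi(W\cap\Gamma)=\mathbb Z$ and
$$W'=(W\cap\ker\phi)+\mathbb Rv$$
is again a cell space.

*Every $c$ linkage is compatible with every cell space.* By symmetry it suffices to take $v=c_{12}$. Let $\{k,l,m\}=\{3,4,5\}$. The six spaces $A_1,A_2,D_{12},R_{12k}$ contain $v$. The remaining nineteen are mapped by $W\mapsto W'$ as follows:
$$A_k,\ D_{1k},\ D_{2k},\ D_{lm}\mapsto R_{12k},\qquad R_{1kl}\mapsto A_1,\qquad R_{2kl}\mapsto A_2,\qquad R_{345}\mapsto D_{12}.$$
Indeed, $p\wedge V$ goes to $\Lambda^2\mathrm{span}(e_1,e_2,p)$, and $\Lambda^2\pi$ goes to $p\wedge V$ with $p$ spanning $\pi\cap\mathrm{span}(e_1,e_2)$. Each of the nineteen contains a vector of the form $c_{kl}$, $(e_1+e_k)\wedge e_l$ or $(e_2+e_k)\wedge e_l$, on which $\phi=\pm1$.

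Now let $G:\mathbb Z\to\mathbb Z$ be nondecreasing. Define a staircase $g$ by $g(u)=\{G(m)\}$ for $m<u<m+1$, and by the interval $g(m)=[G(m-1),G(m)]$ at integers. Given a surface $\Sigma$, put
$$\Sigma'=\{\xi+\theta v:\ \xi\in\Sigma,\ \theta\in g(\phi(\xi))\}.\tag{7}$$
This cuts the tiling along the integer level sets of $\phi$, pulls the pieces apart along $v$, and fills the gaps.

*If $\Sigma$ is covered by flats whose cell spaces are compatible with $v$, then $\Sigma'$ is a surface, and its nodes determine those of $\Sigma$.* The proof has four steps.

(i) *$\Sigma'$ lies in the flats.* Let $\xi\in\gamma+W$ with $\gamma\in\Gamma$. If $\phi(\xi)$ is not an integer, then $\xi$ is translated by a lattice vector. If $v\in W$, it stays in its flat. Otherwise $\phi(\xi)$ is an integer and $\phi(W\cap\Gamma)=\mathbb Z$, so we may choose $\gamma$ with $\phi(\gamma)=\phi(\xi)$. Then $\xi+\mathbb Rv\subset\gamma+W'$.

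(ii) *$\Sigma'$ satisfies (6).* Since $v$ is null and $g$ is nondecreasing,
$$\langle\Delta\xi+v\Delta\theta,\Delta\xi+v\Delta\theta\rangle=\langle\Delta\xi,\Delta\xi\rangle+2\,\Delta\theta\,\Delta\phi\ge0.$$
Thus $\Sigma'$ is the graph of a continuous function over its projection.

(iii) *The projection is all of real space.* Given $r_0$, let $\xi(\theta)$ be the point of $\Sigma$ above $r_0-\theta\,r(v)$. By (5), (6) and $|h(v)|=|r(v)|$, the continuous function $\phi(\xi(\theta))$ is nonincreasing. Hence $\theta\mapsto g(\phi(\xi(\theta)))$ is nonincreasing with its jumps filled in, and it must cross the diagonal. At the crossing, $\xi(\theta)+\theta v$ is a point of $\Sigma'$ above $r_0$.

(iv) *The operation can be inverted.* For $\xi\in\Gamma$ with $\phi(\xi)=m$, we claim that
$$\xi\in\Sigma\iff \xi+G(m-1)v\in\Sigma'\ \text{ and }\ \xi+G(m)v\in\Sigma'.\tag{8}$$
The forward implication is immediate. Conversely, the right side gives points $\xi-\theta_1v$ and $\xi+\theta_2v$ of $\Sigma$ with $\theta_1,\theta_2\ge0$. Equality holds in (6) for this pair, which forces the whole segment between them to lie in $\Sigma$.

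### B. Effect on the strain and the entropy

We say that layers are inserted at *rate* $t\ge0$ when $G(m)=\lfloor tm\rfloor$. Then $\Sigma'$ lies within a bounded distance of the image of $\Sigma$ under the linear map
$$M\xi=\xi+t\,\phi_v(\xi)\,v.\tag{9}$$
If $\Sigma$ has a period $a\in\Gamma$ and $t\phi_v(a)$ is an integer, then $\Sigma'$ has the period $Ma$.

Let $v$ be a $c$ linkage. On the plane $h=Er$, the function $\phi_v$ is a linear form $\ell(r)$. Put $\lambda=\ell(r(v))$, which is nonnegative because (6) requires $\|E\|\le1$. The map (9) multiplies real-space volumes on this plane by $1+t\lambda$, and changes the strain to
$$E'=E+\frac{t}{1+t\lambda}\,[h(v)-Er(v)]\otimes\ell.\tag{10}$$
By (8), the nodes in a region are determined by the new nodes within a bounded distance of its image. Therefore
$$S(E')\ge\frac{S(E)}{1+t\lambda}.\tag{11}$$

### C. Tilings from convex functions

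The planes $y_i\in\mathbb Z$ and $y_i-y_j\in\mathbb Z$ divide $y$-space into tetrahedra. Each tetrahedron is traced out by taking the four steps
$$(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad-s$$
in some order from a lattice site. Extend a function $f:\mathbb Z^3\to\mathbb Z$ linearly over each tetrahedron. Adjacent tetrahedra differ by the exchange of two consecutive steps. The extension is therefore convex exactly when
$$f(y+p)+f(y+p')-f(y)-f(y+p+p')\ge0\tag{12}$$
for all sites $y$ and all distinct steps $p,p'$.

*For such a function, the graph of the subdifferential,*
$$\Sigma_f=\{(x;y):\ y\ \text{minimizes}\ f(y)-x\cdot y\},$$
*is a surface.*

To see that it lies in the flats, let $y$ be in the relative interior of a simplex of any dimension, with direction space $T$. The gradient of $f$ on an adjoining tetrahedron is an integer vector, and the allowed $x$ differ from it by vectors in $T^\perp$. This part of $\Sigma_f$ thus lies in a lattice translate of $T^\perp\times T$. With $\{i,j,k\}=\{1,2,3\}$, these spaces are
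$$R_{123}\ \text{(vertices)},\quad A_k,D_{ij},D_{45}\ \text{(edges)},\quad R_{ij4},R_{k45}\ \text{(triangles)},\quad A_4\ \text{(tetrahedra)}.\tag{13}$$

Convexity gives $\Delta x\cdot\Delta y\ge0$ on $\Sigma_f$, which is (6). By Kirszbraun's theorem [13], a function satisfying $|\Delta h|\le|\Delta r|$ on a subset of $\mathbb R^3$ extends to all of $\mathbb R^3$ with the same property. Let $(x_0;y_0)$ be a point of such an extension, and let $y$ minimize $f(y)-x_0\cdot y+\frac12|y-y_0|^2$. Then $(x_0+y_0-y;\,y)\in\Sigma_f$. Applied to these two points, (6) reads $-|y-y_0|^2\ge0$. Hence $(x_0;y_0)\in\Sigma_f$, and $\Sigma_f$ is already a graph over all of real space.

The nodes determine $f$ up to a constant. Indeed, for each step $p$, the difference $f(y+p)-f(y)$ is the largest value of $x\cdot p$ among the nodes $(x;y)$.

### D. A local move

Write $\sigma=s\cdot y$, and take
$$q_0(y)=|y|^2-\tfrac14\sigma^2,\qquad f=\lceil q_0\rceil+\varepsilon.\tag{14}$$
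Here $\varepsilon(y)\in\{0,1\}$ is arbitrary on the sites with $\sigma\equiv0\pmod4$, and vanishes elsewhere.

For $q_0$, the left side of (12) is always $\frac12$. Rounding up adds $\frac14$ at the sites with odd $\sigma$, and every step increases $\sigma$ by 1 modulo 4. For $\lceil q_0\rceil$, the left side is therefore 1 when $\sigma(y)$ is even and 0 when it is odd.

In the even case, $\varepsilon$ acts on only one of $y$ and $y+p+p'$, and lowers the left side by at most 1. In the odd case it can only raise it. *Every choice of $\varepsilon$ thus gives a tiling*, and this family has entropy $\frac14\ln2$ per site.

Changing one value $\varepsilon(y_0)$ is a local move. Put $x_0=\nabla q_0(y_0)$. The function $f(y)-x_0\cdot y$, measured from its value at $y_0$ when $\varepsilon(y_0)=0$, equals 1 at the fourteen neighbors of $y_0$ and is at least 2 at all other sites. Raising $\varepsilon(y_0)$ therefore removes the twelve nodes linked to $(x_0;y_0)$ within $R_{123}$, and adds the fourteen linked to it within $A_4$. No other node changes.

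## IV. Results and discussion

### A. Zero phason strain

The surfaces (14) all lie within a fixed distance of the plane
$$y=u,\qquad x=2u-\tfrac12(s\cdot u)s,\qquad u\in\mathbb R^3.$$
We carry this plane to $h=0$ by ten insertions, in four groups. The linkages within a group are mutually orthogonal for (5), so their linear maps combine as shown.

(i) Along $c_{23},c_{31},c_{12}$ at rate $\frac14$: $\ x\to x+\frac14y$.

(ii) Along $c_{14},c_{24},c_{34}$ at rate $\frac59$: $\ y\to y+\frac59x$.

(iii) Along $c_{45}$ at rate $\delta$: $\ y\to y+\delta(s\cdot x)s$.

(iv) Along $c_{51},c_{52},c_{53}$ at rate $t$: $\ y\to y+tz$, with $z=x-y\times s$ held fixed.

The last two rates are
$$t=\tfrac14(\sqrt5-1),\qquad 3\delta=\sqrt5-t-\tfrac{17}9=0.038\ldots>0.$$
Note that $4t^2+2t=1$. All these maps preserve the components parallel and perpendicular to $s$, which we treat separately.

Parallel to $s$, Eq. (3) gives $2r=y+\sqrt5x$ and $2h=y-\sqrt5x$. After (i) and (ii) we have $x=\frac34u$ and $y=\frac{17}9x$. After (iii) and (iv), $x$ is unchanged and $y=(\frac{17}9+3\delta+t)x=\sqrt5x$. Hence
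$$h=0,\qquad r=\tfrac{3\sqrt5}4\,u.$$

Perpendicular to $s$, we use complex notation in which $y\times s=i\sqrt3\,y$. Then
$$2r=-\tfrac12(\sqrt5+i\sqrt3)x-2y,\qquad 2h=\tfrac12(\sqrt5-i\sqrt3)x-2y.$$
After (i) and (ii) we have $x=y=\frac94u$, and (iii) has no effect. After (iv),
$$x=\tfrac94(1+3t+i\sqrt3\,t)\,u,\qquad y=\tfrac94(1+t-i\sqrt3\,t)\,u.$$
Using $\sqrt5=1+4t$ and $4t^2+2t=1$, we find $(\sqrt5-i\sqrt3)x=4y$ and $|x|=\frac92|u|$. Hence
$$h=0,\qquad |r|^2=\tfrac54|x|^2=\tfrac{405}{16}|u|^2.$$

The final tilings therefore have zero strain and uniformly bounded phason coordinate. Each site of the original function accounts for a volume
$$\frac{3\sqrt5}4\cdot\frac{405}{16}=\frac{1215\sqrt5}{64}.$$
By (8), no entropy is lost in the insertions. Dividing $\frac14\ln2$ by this volume proves (1).

Before the insertions, the same formulas give a volume $\tau^5/2$ per site. With the strain left free we therefore have the larger bound
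$$\sup_E S(E)\ge\frac{\ln2}{2\tau^5}\,b^{-3},$$
which exceeds $1.49\times10^{-3}$ in the units of Ref. [4]. The two bounds are about 5% and 36% of the value extrapolated there.

### B. Small phason strains

Insert layers along the ten three-fold axes in a fixed order, at rates $t_v$. By (10), the final strain is a smooth function $\Phi(E,\{t_v\})$ near the origin. It equals $E$ when all rates vanish, and
$$\left.\frac{\partial\Phi}{\partial t_v}\right|_0=\tfrac2{\sqrt5}\,h(v)\otimes r(v).$$

By (4), the Gram matrix of the ten tensors $h(v)\otimes r(v)$ has entries $\frac9{16}$ on the diagonal, $\frac1{16}$ for axes sharing a label, and $-\frac5{16}$ otherwise. It equals $\frac1{16}(8I+J-6\mathcal P)$, where $J$ is the all-ones matrix and $\mathcal P$ is the adjacency matrix of the Petersen graph. The eigenvalues of $\mathcal P$ are $3,1,-2$, with multiplicities $1,5,4$. Those of the Gram matrix are then $0,\frac18,\frac54$. Thus the ten tensors sum to zero and span the nine-dimensional space of strains.

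Write $t_v=\alpha+w_v$ with $\sum w_v=0$. The implicit function theorem solves $\Phi=E'$ for smooth functions $w_v(E,E',\alpha)$. These vanish when $E'=E$ and $\alpha=0$. Since the ten tensors sum to zero, $\partial w_v/\partial\alpha$ also vanishes at the origin. In a small neighborhood, therefore,
$$|w_v|\le C_1\|E'-E\|+\tfrac12|\alpha|$$
for some constant $C_1$.

Choosing $\alpha=2C_1\|E'-E\|$ makes every rate lie between $0$ and $4C_1\|E'-E\|$. Applying (11) ten times gives
$$S(E')\ge S(E)\,e^{-C\|E'-E\|}.$$
Taking $E=0$ and using (1) shows that the entropy is positive near zero strain. Exchanging $E$ and $E'$ then gives (2).

### C. Entropy of the towers

The entropy $S_n$ is the growth rate, per unit volume, of the number of node sets in a long section of a tower. The strain along the axis is unrestricted. The insertions above do not respect the periods of the base, so a different sequence is needed.

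All pairs of perpendicular two-fold axes are equivalent. We use the linkages $(0,1,0;0,0,1)$ and $(1,0,0;0,0,-1)$. Multiplying them by $\tau$ in real space gives $(0,0,1;1,1,1)$ and $(1,0,-1;1,1,0)$. In terms of Fibonacci numbers, $\tau^n=F_{n-1}+F_n\tau$, so the periods of the base are
$$a_1=(0,F_{n-1},F_n;\,F_n,F_n,F_{n+1}),\qquad a_2=(F_{n+1},0,-F_n;\,F_n,F_n,-F_{n-1}).\tag{15}$$

For $n=41,71,101,\ldots$, the number $F_{n+1}$ is even and $F_{n-1}$ is divisible by $F_{10}=55$. We may therefore define integers
$$P=\tfrac12F_{n+1},\quad Q=F_{n-1}=55\beta,\quad F=F_n=2P-Q,\quad \gamma=\lceil P/54\rceil,\quad \nu=55\gamma-P.$$
Since $0\le\nu-\gamma<54$ and $\gamma\ge54$, the ratio $\kappa=\gamma/\nu$ lies in $[\frac12,1]$.

**Table II.** Insertions leading to the periods (15). A dash means that the period is unchanged.

| Step | $v$ | Rate | First period | Second period |
|---|---|---|---|---|
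| 0 | | | $(0,0,P-\gamma;\nu,\nu,\nu+\gamma)$ | $(27\beta,28\beta,-54\beta;\beta,\beta,-\beta)$ |
| 1 | $c_{34}$ | $1$ | $(0,0,P-\gamma;\nu,\nu,P+\nu)$ | $(27\beta,28\beta,-54\beta;\beta,\beta,-Q)$ |
| 2 | $c_{12}$ | $1/55$ | $(0,0,P;\nu,\nu,P+\nu)$ | $(27\beta,28\beta,-Q;\beta,\beta,-Q)$ |
| 3 | $c_{45}$ | $(P-\nu)/P$ | $(0,0,P;P,P,2P)$ | – |
| 4 | $c_{14}$ | $(F-\beta)/(27\beta)$ | – | $(27\beta,28\beta,-Q;F,\beta,-Q)$ |
| 5 | $c_{24}$ | $27/14$ | – | $(27\beta,28\beta,-Q;F,Q,-Q)$ |
| 6 | $c_{23}-c_{31}$ | $83\beta/(F-Q)$ | – | $(2Q,-Q,-Q;F,Q,-Q)$ |
| 7 | $c_{31}$ | $1$ | $(0,P,P;P,P,2P)$ | $(2Q,0,-Q;F,Q,-Q)$ |
| 8 | $c_{24}$ | $(P-Q)/P$ | $(0,P,P;P,F,2P)$ | – |
| 9 | $c_{51}$ | $(P-Q)/Q$ | $(0,Q,F;F,F,2P)$ | – |
| 10 | $c_{52}$ | $(F-Q)/(2P)$ | – | $(2P,0,-F;F,F,-Q)$ |

We first construct many tilings with the periods of step 0, which we write as $(x^{(j)};u^{(j)})$ for $j=1,2$. Let
$$q(y)=\tfrac12\sum_k\omega_ky_k^2+\tfrac12\sum_{i<j}\omega_{ij}(y_i-y_j)^2,$$
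with
$$\omega_{13}=\frac{27}{2+\kappa},\quad\omega_{23}=\frac{28}{2+\kappa},\quad\omega_{12}=5,\quad\omega_1=\kappa\omega_{13},\quad\omega_2=\kappa\omega_{23},\quad\omega_3=54-\frac{110}{2+\kappa}.$$
Substitution gives $\nabla q(u^{(j)})=x^{(j)}$. The values of the left side of (12) for $q$ are the six coefficients $\omega$, all of which are at least 5.

The vectors $u^{(1)}$ and $u^{(2)}$ are independent, so we can add a linear function to $q$ to obtain a function $\tilde q$ that is an integer at both. Put
$$f=\lfloor\tilde q\rfloor+\varepsilon,$$
where $\varepsilon:\mathbb Z^3\to\{0,1\}$ is any function with periods $u^{(1)}$ and $u^{(2)}$. Since $|f-\tilde q|\le1$, inequality (12) holds. Moreover, $f(y+u^{(j)})-f(y)-x^{(j)}\cdot y$ is constant, so $\Sigma_f$ has the required periods. This family has entropy $\ln2$ per site.

We now perform the insertions of Table II. Each row follows from (9) and Table I. In each row $t\phi_v$ is an integer on both periods, so periodicity is preserved.

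Only step 6 needs justification, because it uses a $b$ linkage, $v=(1,-1,0;0,0,0)$, with $\phi_v=y_1-y_2$. A cell space is a product of an $x$-subspace and a $y$-subspace exactly when it is invariant under $y\to-y$. This map is induced by reversing $e_4$ and fixing $e_1,e_2,e_3$. The invariant cell spaces have $p\in\pi_{123}$, $p=e_4$, $\pi=\pi_{123}$ or $e_4\in\pi$, and these are precisely the fifteen spaces (13).

In steps 1–5, $v$ has only $x$ components or only $y$ components, so $W'$ is a product whenever $W$ is. Before step 6, the surface is therefore covered by flats of the types (13).

For $W=T^\perp\times T$ not containing $v$, step 6 gives $W'=T'^\perp\times T'$ with $T'=T\cap\{y_1=y_2\}$. The direction spaces of the simplices are exactly the intersections of the planes $y_i=0$ and $y_i=y_j$, so $W'$ is again in (13). Also $y_1-y_2=\pm1$ on some edge in $T$. Thus $v$ is compatible with all the spaces present, and Section III A applies.

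The final periods are those of (15). All the rates and all the coefficients $\omega$ stay bounded as $n\to\infty$. The final volume per site is consequently at most a constant $V_*$ independent of $n$. Hence
$$S_n\ge\frac{\ln2}{V_*}\qquad(n=41,71,101,\ldots),$$
which proves (iii).

## V. Conclusions

We have described canonical-cell tilings as continuous surfaces lying in twenty-five families of null planes in six dimensions. In this description, convex functions supply a local move and an extensive entropy. Insertion of layers then carries that entropy to zero phason strain, to every nearby strain, and to an infinite sequence of the towers of Ref. [4]. The vanishing of the entropy in the infinite system, which the transfer-matrix data left open, is excluded.

The method has definite limits. It gives lower bounds and does not determine $S(0)$. Equation (2) excludes a jump or a square-root singularity at zero strain, but it does not show that the entropy has a quadratic maximum there, and it gives no values for $K_1$ and $K_2$. We have not shown that the local move is ergodic, or that the full sequence $S_n$ converges.

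## Appendix: Correspondence between tilings and surfaces

**From tilings to surfaces.** The squared distances between vertices of a canonical cell are rational. Every edge is therefore a rational combination of any three independent edges. Since $r$ is injective on rational vectors, the lifted cell lies in a three-dimensional affine space.

Each of $A$, $B$ and $C$ has three independent $c$ edges. Their scalar products are rational, so by (4) their label pairs intersect pairwise. They form a star or a triangle, and span an $A_i$ or an $R_{ijk}$. A $D$ cell is spanned by some $c_{ij}$ and the $b$ linkages perpendicular to it, which are $\pm(e_i+e_j)\wedge e_k$. It therefore spans $D_{ij}$. The lifts agree on common faces and form a continuous graph.

**From surfaces to tilings.** Let $\Sigma$ be a continuous graph contained in the flats. The flats are locally finite. Two distinct null three-spaces share a plane only if they are $p\wedge V$ and $\Lambda^2\pi$ with $p\in\pi$, and the shared plane $p\wedge\pi$ lies in no third one.

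For two such cell spaces, choose a basis of the lattice generated by the $e_i$ that begins with $p$ and has its first three vectors in $\pi$. Both spaces are then coordinate subspaces of $\Gamma$. Any two-dimensional intersection of flats is consequently a lattice translate of some $p\wedge\pi$. We call these planes *walls*. They divide each flat into convex chambers.

Remove from the interior of a chamber the lines and points in which it meets other flats. What remains is connected, and its intersection with the continuous graph $\Sigma$ is both open and closed in it. It is therefore contained in $\Sigma$ or disjoint from $\Sigma$. Points lying in only one flat are dense in $\Sigma$, so $\Sigma$ is a union of closed chambers. By symmetry there are three cases.

(i) In $A_4$, the walls are $y_i\in\mathbb Z$ and $y_i-y_j\in\mathbb Z$. The chambers are tetrahedra with four $c$ edges and two $b$ edges. These are $A$ cells.

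(ii) In $D_{12}$, the walls are the lattice planes spanned by $c_{12}$ and one of the three perpendicular $b$ linkages, or by those $b$ linkages alone. The chambers are $D$ cells.

(iii) In $R_{123}$, the walls $x_k\in\mathbb Z$ and $s\cdot x\in\mathbb Z$ cut out $C$ cells and octahedra. The remaining walls, $x_i+x_j\in\mathbb Z$, miss the interiors of the $C$ cells. They cut each octahedron along three rectangles, each of which halves it into two $B$ cells.

In case (iii), suppose that a rectangle separates a chamber in $\Sigma$ from a chamber not in $\Sigma$. Then $\Sigma$ continues in the only other flat through that wall, which has type $D_{ij}$. By (ii), it contains a $D$ cell having the whole rectangle as a face.

This cannot happen for two rectangles of the same octahedron. The two $D$ cells would lie in different flats, and in real space they would cover half-balls about the center with nonparallel boundaries. They would then overlap, which is impossible for a graph. Hence $\Sigma$ contains all of the octahedron, one $B$ cell of it, or none of its chambers.

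The projection of $\Sigma$ is thus filled by canonical cells. Every face is one of the triangles or rectangles into which its wall is divided by the lattice lines parallel to linkages. Faces that overlap therefore coincide, and the tiling is face to face. Finally, each cell contains no lattice point other than its vertices, so the nodes are $\Sigma\cap\Gamma$.

## References

[1] C. L. Henley, in *Quasicrystals: The State of the Art*, edited by D. P. DiVincenzo and P. J. Steinhardt (World Scientific, 1991).

[2] M. Widom, Phys. Rev. Lett. **70**, 2094 (1993); P. A. Kalugin, J. Phys. A **27**, 3599 (1994).

[3] C. L. Henley, Phys. Rev. B **43**, 993 (1991).

[4] M. E. J. Newman and C. L. Henley, Phys. Rev. B **52**, 6386 (1995); arXiv:cond-mat/9503072.

[5] N. Fujita, Ann. Phys. (N.Y.) **385**, 225 (2017).

[6] N. Fujita, M. Mihalkovič and C. L. Henley, "Canonical-cell tilings and their atomic decorations," Isr. J. Chem. (2024).

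[7] A. Knutson and T. Tao, J. Amer. Math. Soc. **12**, 1055 (1999); A. Knutson, T. Tao and C. Woodward, *ibid.* **17**, 19 (2004).

[8] K. Purbhoo, "Puzzles, tableaux and mosaics," arXiv:0705.1184.

[9] K. Murota, *Discrete Convex Analysis* (SIAM, 2003).

[10] G. J. Minty, Duke Math. J. **29**, 341 (1962).

[11] N. G. de Bruijn, Indag. Math. **43**, 39 (1981).

[12] "Planar defect in approximant: the case of Cu-Al-Sc alloy," arXiv:2108.03341, Sec. 5.4.

[13] M. D. Kirszbraun, Fund. Math. **22**, 77 (1934).
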